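\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\dual}{\mathbb D}
\newcommand{\vdual}{\mathscr D}
\newcommand{\mA}{\mathcal A}
\newcommand{\mC}{\mathcal C}
\newcommand{\mG}{\mathcal G}
\newcommand{\mI}{\mathcal I}

\begin{document}

\title[Tropical duality in half of the dimensions]{Tropical Poincar\'e--Verdier duality is decided in half of the dimensions}
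\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The known characterizations of Poincar\'e--Verdier duality on an $n$-dimensional rational polyhedral space impose a condition along every cell. We show that it is enough to check the cells of dimension less than $n/2$, or the cells of even dimension, or the cells whose dimensions form any set satisfying a ballot condition. This holds over the integers and without a regularity assumption at infinity. We also show that the bound $n/2$ is optimal for every $n$. In particular, in each dimension $n\geq 3$ there is a fan that satisfies tropical Poincar\'e duality while one of its stars does not, which answers a question of Aksnes.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
Let $X$ be a purely $n$-dimensional rational polyhedral space with a fundamental class, let $\Omega^p_X$ be its sheaf of tropical $p$-forms, and let $\vdual$ denote the Verdier dual. The wedge product induces morphisms
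\[
\delta_p\colon \Omega^{n-p}_X[n]\to\vdual(\Omega^p_X)\ ,
\]
and $X$ satisfies \emph{Poincar\'e--Verdier duality} if all of them are isomorphisms. Gross and Shokrieh proved that this is the case for tropical manifolds \cite[Theorem D]{GS}. The class of such spaces has since been described in homological terms, in the published version of \cite{GS} and in \cite{Aks,AP21,AP24}. For instance, a fan belongs to it if and only if the star of \emph{every} cone satisfies tropical Poincar\'e duality \cite[Theorem 1.1]{AP24}. Such fans are called \emph{homologically smooth}.

One would like to know how much of this hypothesis is needed. Aksnes asked whether the star of the origin suffices, that is, whether Poincar\'e duality for a fan implies Poincar\'e duality for all of its stars \cite[Question ``Global versus Local TPD'']{Aks}.

\subsection{Our contributions}
We show that half of the dimensions can be ignored. Fix a face structure on $X$. We call a cell \emph{good} if all $\delta_p$ are isomorphisms along its relative interior, and \emph{bad} otherwise. A cone of a fan is good precisely if its star satisfies Poincar\'e duality. The face structure is \emph{pointed} if no cell contains a line in its finite part; fans are an example.

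\begin{mainthm}[= Corollary \ref{cor:criterion}]\label{thm:A}
Let $X$ be a purely $n$-dimensional rational polyhedral space with a fundamental class and a pointed face structure. Let $S\subseteq\N$ satisfy
\begin{equation}\label{eq:ballot}
\#\bigl(S\cap\{0,1,\ldots,2i\}\bigr)>i\qquad\text{for all integers } 0\leq i<n/2\ .
\end{equation}
If all cells with dimension in $S$ are good, then
\[
\Omega^{n-p}_X[n]\cong\vdual(\Omega^p_X)\quad\text{and}\quad H^{BM}_{p,q}(X)\cong H^{n-p,n-q}(X)
\]
for all $p$ and $q$. In particular, it suffices that the cells of dimension less than $n/2$ are good, or that the cells of even dimension are good.
\end{mainthm}

Thus only the vertices have to be inspected on a surface, and only the vertices and edges on a fourfold. Nothing is assumed about the other cells, or about the way in which $X$ meets infinity. The theorem follows from a lower bound on the extent to which duality can fail.

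\begin{mainthm}[a case of Theorem \ref{thm:count}]\label{thm:B}
Let $\sigma$ be an inclusion-maximal bad cell of a pointed face structure, and let $d=\dim\sigma$. Then $\sigma$ has bad faces of at least $\lceil d/2\rceil+1$ different dimensions.
\end{mainthm}

Our last result shows that these bounds cannot be improved.

\begin{mainthm}[= Theorem \ref{thm:examples}]\label{thm:C}
Let $a,b,n\in\N$ with $a+b<n$. There is an $n$-dimensional unimodular tropical fan with all weights equal to $1$, and a cone $\sigma=P\times Q$ of this fan with $\dim P=a$ and $\dim Q=b$, such that the bad cones are exactly the faces of $\sigma$ that contain $P$ or $Q$.
\end{mainthm}

With $a=\lfloor d/2\rfloor$ and $b=\lceil d/2\rceil$ we get equality in Theorem \ref{thm:B}, for all $d<n$. With $a=b=\lceil n/2\rceil-1$ we get a fan that is not homologically smooth although all cones of dimension less than $\lceil n/2\rceil-1$ are good. So the range ``less than $n/2$'' in Theorem \ref{thm:A} is optimal for every $n$. For fans with a fundamental class, the answer to Aksnes's question is therefore positive for $n\leq2$ and negative for every $n\geq3$.

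We do not prove that \eqref{eq:ballot} is necessary for an arbitrary set $S$. By Theorem \ref{thm:C}, a set for which the conclusion of Theorem \ref{thm:A} is always valid must meet $\{\lfloor d/2\rfloor,\ldots,d\}$ for all $d<n$. For $n\leq4$ this is equivalent to \eqref{eq:ballot}. The first case we leave open is $n=5$ and $S=\{0,2\}$.

\subsection{Related work}
Poincar\'e duality for the tropical homology of \cite{IKMZ} on tropical manifolds is due to Jell, Shaw, and Smacka over $\R$ \cite{JSS}, and to Jell, Rau, and Shaw over $\Z$ \cite{JRS}. The closest predecessor of Theorem \ref{thm:A} is a theorem of Aksnes \cite{Aks}: a fan is homologically smooth if the stars of its cones of codimension one satisfy duality and the Borel--Moore homology of all stars is concentrated in the top degree. That criterion weakens the condition at each cone, but still involves all cones. Aksnes also answered his question positively in dimension two under a vanishing assumption. Amini and Piquerez showed that homological smoothness is preserved by modifications along smooth divisors \cite{AP21,AP24}. In other directions, Dentan proves duality theorems for non-primitive hypersurfaces \cite{Den}, while Mikami \cite{Mik} and Kamiya \cite{Kam} restore duality on singular spaces by passing to intersection homology.

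Condition \eqref{eq:ballot} is of the same Catalan type as the one found by Chavez and Yamzon \cite{CY} for the sets of face numbers that determine an $f$-vector through the Dehn--Sommerville relations, and their result suggested its form. Fl{\o}ystad's balancing condition for triplets of pure squarefree complexes \cite{Flo} is a related constraint in commutative algebra. The resolutions in \S\ref{sec:cones} are in the spirit of the theory of perverse sheaves on triangulated spaces \cite{Pol}. None of these results is used in our proofs.

\subsection{Structure of the paper}
In \S\ref{sec:setup} we set up the duality morphisms and observe that their mapping cones are dual to each other. In \S\ref{sec:cones} we prove a vanishing theorem for pairings of sheaves on a convex cone, from which we deduce Theorems \ref{thm:A} and \ref{thm:B} in \S\ref{sec:criterion}. Theorem \ref{thm:C} is proved in \S\ref{sec:examples}, which does not depend on \S\ref{sec:cones} and \S\ref{sec:criterion}.

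\subsection*{Conventions}
We have $0\in\N$. The coefficient ring $R$ is $\Z$ or a field, and $\Omega^p_X$ stands for $\Omega^p_X\otimes_\Z R$. The constant sheaf with value $M$ on a locally closed set $Y$, extended by zero, is written $M_Y$. The relative interior of a polyhedron $\sigma$ is $\sigma^\circ$. We follow the terminology of \cite{GS}, whose numbering we quote from the first arXiv version, and refer to \cite{KS} for Verdier duality.

\section{The duality morphisms}\label{sec:setup}

\subsection{Constructible complexes}
Let $X$ be a purely $n$-dimensional rational polyhedral space with a face structure $\Sigma$ \cite[Definition 2.4]{GS}. As usual, it is understood that a nonempty intersection of two cells is a face of both. In a chart, a cell $\sigma$ is the closure in $\overline\R{}^m$ of a polyhedron $\sigma'$ lying in one stratum. The closures of the faces of $\sigma'$ are the \emph{finite faces} of $\sigma$. Thus $\Sigma$ is pointed if and only if every cell has a finite face of dimension $0$.

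We call a bounded complex of sheaves \emph{constructible} if its cohomology sheaves are constant and finitely generated along every $\sigma^\circ$. The sheaves $\Omega^p_X$ are constructible and have free stalks. Each cell $\sigma$ is a manifold with boundary whose interior is $\sigma^\circ$ \cite[Example A.4]{GS}. Hence the functor $\vdual=R\mathscr{H}om(-,\dual_X)$, where $\dual_X$ is the dualizing complex, interchanges $R_\sigma$ and $R_{\sigma^\circ}[\dim\sigma]$. It follows that $\vdual$ preserves constructibility and is an involution on constructible complexes.

\subsection{The defect of duality}
Fix a tropical $n$-cycle $[X]$ with support $X$. We call it a \emph{fundamental class} if its weights are units in $R$. The cycle defines a morphism $\Omega^n_X[n]\to\dual_X$ \cite[Proposition 5.1]{GS}, and thus pairings
\begin{equation}\label{eq:pairing}
\Omega^{n-p}_X[n]\otimes\Omega^p_X\to\Omega^n_X[n]\to\dual_X\ .
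\end{equation}
The morphism $\delta_p$ is adjoint to \eqref{eq:pairing}. On hypercohomology it induces the cap product $H^{n-p,n-q}(X)\to H^{BM}_{p,q}(X)$ with $[X]$. We say that $X$ satisfies \emph{Poincar\'e duality} if these cap products are bijective for all $p$ and $q$.

\begin{defn}
Let $\mC_p$ be a mapping cone of $\delta_p$. A cell $\sigma$ is \emph{good} if $\mC_p|_{\sigma^\circ}=0$ for all $p$, and \emph{bad} otherwise.
\end{defn}

\begin{lemma}\label{lem:selfdual}
We have $\vdual(\mC_p)\cong\mC_{n-p}[-n-1]$.
\end{lemma}

\begin{proof}
The composite
\[
\Omega^p_X\xrightarrow{\cong}\vdual\vdual(\Omega^p_X)\xrightarrow{\vdual(\delta_p)}\vdual(\Omega^{n-p}_X)[-n]
\]
is the other adjoint of \eqref{eq:pairing}. As the wedge product is graded-commutative, it equals $\pm\delta_{n-p}[-n]$. The claim follows because $\vdual(\mC_p)[1]$ is a mapping cone of $\vdual(\delta_p)$.
\end{proof}

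\begin{lemma}\label{lem:local}
\leavevmode
\begin{enumerate}
\item[(a)] An $n$-dimensional cell is good if and only if its weight is a unit.
\item[(b)] If $X\subseteq\R^m$, then all $\mC_p$ vanish at a point $x$ if and only if the local cone of $X$ at $x$ satisfies Poincar\'e duality.
\end{enumerate}
\end{lemma}

\begin{proof}
The relative interior of an $n$-cell is open in $X$ and isomorphic to an open subset of $\R^n$. There $\delta_p$ is the weight times the isomorphism given by the perfect pairing $\bigwedge^{n-p}R^n\times\bigwedge^pR^n\to R$. This shows (a). For (b) we may replace $(X,x)$ by $(\mathrm{LC}_xX,0)$. The complexes involved are then conic, so their stalks at $0$ compute their hypercohomology \cite[Proposition 3.7.5]{KS}.
\end{proof}

The local cone along a cone $\tau$ of a fan is the star of $\tau$ in the sense of \cite{Aks}. It is the product of $\R^{\dim\tau}$ and the star fan in the sense of \cite{AP24}, and by the K\"unneth formula the linear factor has no effect on duality.

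\section{Pairings of sheaves on a convex cone}\label{sec:cones}

In this section $k$ is a field and $U\subseteq\R^d$ is a $d$-dimensional convex polyhedral cone whose minimal face has dimension $t$. For a face $F$ of $U$ we write $j_F\colon F^\circ\to U$ for the inclusion. We fix a subset $S\subseteq\{t,\ldots,d-1\}$ and put
\[
h=d-t-\#S\ .
\]

\subsection{Short resolutions}
A resolution of $k_{U^\circ}$ by constant sheaves on closed faces needs $d-t$ steps. If we give up exactness along the faces with dimension in $S$, then $h$ steps are enough.

\begin{lemma}\label{lem:resolution}
There is a complex $\mI=(\mI^0\to\cdots\to\mI^h)$, whose terms are finite direct sums of sheaves $k_F$ for faces $F$ of $U$, and a morphism of complexes $\epsilon\colon k_{U^\circ}\to\mI$ that is a quasi-isomorphism along $F^\circ$ whenever $\dim F\notin S$.
\end{lemma}

\begin{proof}
Let $d=d_0>d_1>\cdots>d_h$ be the elements of $\{t,\ldots,d\}\setminus S$. Starting with $\mG^0=k_{U^\circ}$, define
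\[
\mI^m=\bigoplus_{\dim F\notin S}j_{F*}j_F^{-1}\mG^m\qquad\text{and}\qquad\mG^{m+1}=\operatorname{coker}(\mG^m\to\mI^m)\ .
\]
Since $F$ is convex, $j_{F*}k_{F^\circ}=k_F$. By induction, $\mG^m$ is constant of finite rank along each $F^\circ$, and $\mI^m$ has the required form.

Let $\dim F\notin S$. Along $F^\circ$ the morphism $\mG^m\to\mI^m$ is injective, because its $F$-component is the identity. The only other summands that can be nonzero along $F^\circ$ belong to faces of larger dimension. Hence, if $\mG^m$ vanishes along the faces of dimensions $d_0,\ldots,d_{m-1}$, then $\mG^m\to\mI^m$ is bijective along the faces of dimensions $d_0,\ldots,d_m$, and $\mG^{m+1}$ vanishes there. By induction, $\mG^{h+1}$ vanishes along all faces whose dimension is not in $S$. So we can take the composites $\mI^m\to\mG^{m+1}\to\mI^{m+1}$ as differentials and $\mG^0\to\mI^0$ as $\epsilon$.
\end{proof}

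\subsection{The vanishing theorem}

\begin{prop}\label{prop:vanishing}
Assume that $2\,\#S>d-t$. Let $\mA$ and $\mA'$ be bounded complexes of sheaves of $k$-vector spaces on $U$ whose cohomology sheaves are constant on $U^\circ$, and such that
\[
j_F^!\mA=j_F^!\mA'=0\qquad\text{whenever }\dim F\in S\ .
\]
Then for every morphism $\mA\otimes\mA'\to\dual_U$ in the derived category, every $y\in U^\circ$, and every $m\in\Z$, the induced pairing
\[
H^m(\mA)_y\times H^{-d-m}(\mA')_y\to H^{-d}(\dual_U)_y\cong k
\]
is zero.
\end{prop}

\begin{proof}
Let $\alpha\in H^m(\mA)_y$ and $\alpha'\in H^{-d-m}(\mA')_y$. Since $U^\circ$ is contractible, $\alpha$ extends to a hypercohomology class on $U^\circ$, that is, to a morphism $k_{U^\circ}[-m]\to\mA$. Let $\epsilon\colon k_{U^\circ}\to\mI$ be as in Lemma \ref{lem:resolution}. The mapping cone of $\epsilon$ is an iterated extension of shifts of the sheaves $k_{F^\circ}$ with $\dim F\in S$, and for those
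\[
R\Hom(k_{F^\circ},\mA)=R\Gamma(F^\circ,j_F^!\mA)=0\ .
\]
Therefore $\alpha$ extends to a morphism $\mI[-m]\to\mA$. In the same way, $\alpha'$ extends to a morphism $\mI[d+m]\to\mA'$. Together they give a morphism
\[
\phi\colon(\mI\otimes\mI)[d]\to\mA\otimes\mA'\to\dual_U\ .
\]
As $\epsilon$ is a quasi-isomorphism on $U^\circ$, the stalk of $\phi$ at $y$ sends $1\otimes1$ to $\pm\langle\alpha,\alpha'\rangle$. It remains to show that $\phi=0$.

By Verdier duality, $\phi$ is a linear form on $\mathbb H^d_c(U,\mI\otimes\mI)$. The complex $\mI\otimes\mI$ sits in degrees $0,\ldots,2h$, and its terms are sums of sheaves $k_F\otimes k_G=k_{F\cap G}$. The face $F\cap G$ is either the minimal face $\R^t$ or homeomorphic to a closed half-space. Its compactly supported cohomology is concentrated in degree $t$ in the first case and vanishes in the second. Hence $\mathbb H^i_c(U,\mI\otimes\mI)=0$ for $i>2h+t$. Since
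\[
2h+t=2d-t-2\,\#S<d\ ,
\]
we obtain $\phi=0$.
\end{proof}

\section{A criterion for Poincar\'e--Verdier duality}\label{sec:criterion}

We return to the setting of \S\ref{sec:setup}. In the following theorem the weights of $[X]$ are arbitrary and $\Sigma$ need not be pointed. Theorem \ref{thm:B} is the case where $\tau$ is a vertex.

\begin{thm}\label{thm:count}
Let $\sigma$ be inclusion-maximal among the bad cells, let $\tau$ be a finite face of $\sigma$, and let $e=\dim\sigma-\dim\tau$. Then the bad cells $\eta$ with $\tau\subseteq\eta\subseteq\sigma$ have at least $\lceil e/2\rceil+1$ different dimensions.
\end{thm}

\begin{proof}
Choose $p$ with $\mC_p|_{\sigma^\circ}\neq0$. We first reduce to the case of a field. If $R=\Z$, the stalks of $\mC_p$ have finitely generated cohomology, so there is a prime $\ell$ such that $\mC_p\otimes^L\Z/\ell$ is nonzero along $\sigma^\circ$. The functor $\vdual$ commutes with derived reduction modulo $\ell$, so cells that are good over $\Z$ are good over $\Z/\ell$, and $\sigma$ is a maximal bad cell over $\Z/\ell$. We may thus assume that $R=k$ is a field.

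Let $d=\dim\sigma$ and $t=\dim\tau$. Let $S$ be the set of those $s\in\{t,\ldots,d\}$ for which all $s$-dimensional cells between $\tau$ and $\sigma$ are good. Then $d\notin S$, and the assertion is equivalent to $2\,\#S\leq d-t$. Suppose that this inequality fails.

Let $U$ be the tangent cone of $\sigma$ at a point $x\in\tau^\circ$. As $\tau$ is a finite face, a radial contraction identifies $U$ with an open neighborhood of $x$ in $\sigma$. We obtain a locally closed embedding $i\colon U\to X$. The faces $F$ of $U$ correspond to the cells $\eta$ between $\tau$ and $\sigma$, in such a way that $i\circ j_F$ maps $F^\circ$ onto an open subset of $\eta^\circ$. Put
\[
\mA=i^!\mC_p\qquad\text{and}\qquad\mA'=i^!\vdual(\mC_p)\cong\vdual(i^{-1}\mC_p)\ .
\]
If $\dim F\in S$, then $\mC_p$ and $\mC_{n-p}$ vanish along $F^\circ$. By Lemma \ref{lem:selfdual}, so does $\vdual(\mC_p)$. Consequently,
\[
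j_F^!\mA\cong\vdual\bigl((ij_F)^{-1}\vdual(\mC_p)\bigr)=0\qquad\text{and}\qquad j_F^!\mA'\cong\vdual\bigl((ij_F)^{-1}\mC_p\bigr)=0\ .
\]

A small neighborhood of a point of $\sigma^\circ$ meets only cells that contain $\sigma$. By maximality, $\mC_p$ is supported on $\sigma^\circ$ in this neighborhood. Hence the natural morphism $i^!\mC_p\to i^{-1}\mC_p$ is an isomorphism on $U^\circ$. In particular, $\mA$ and $\mA'$ have constant cohomology sheaves on $U^\circ$, and the composite
\[
\mA\otimes\mA'\to i^{-1}\mC_p\otimes\vdual(i^{-1}\mC_p)\to\dual_U
\]
induces perfect pairings $H^m(\mA)_y\times H^{-d-m}(\mA')_y\to k$ for $y\in U^\circ$. These pairings vanish by Proposition \ref{prop:vanishing}. So $\mC_p|_{\sigma^\circ}=0$, a contradiction.
\end{proof}

\begin{cor}\label{cor:criterion}
Assume that $[X]$ is a fundamental class, that $\Sigma$ is pointed, and that $S\subseteq\N$ satisfies \eqref{eq:ballot}. Then $X$ satisfies Poincar\'e--Verdier duality if and only if all cells with dimension in $S$ are good. In this case,
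\[
H^{BM}_{p,q}(X)\cong H^{n-p,n-q}(X)\qquad\text{and}\qquad H_{p,q}(X)\cong H_c^{n-p,n-q}(X)\ .
\]
\end{cor}

\begin{proof}
The condition is clearly necessary. Assume that it holds and that there is a bad cell. Let $\sigma$ be a maximal one, of dimension $d$. By Lemma \ref{lem:local}(a) we have $d<n$, so \eqref{eq:ballot} applies to $i=\lfloor d/2\rfloor$. It shows that at most $d+1-(i+1)=\lceil d/2\rceil$ elements of $\{0,\ldots,d\}$ lie outside $S$. This contradicts Theorem \ref{thm:count}, applied to a finite vertex $\tau$ of $\sigma$. Hence all $\delta_p$ are isomorphisms. The last statement follows by taking hypercohomology with closed and with compact supports.
\end{proof}

\begin{rem}\label{rem:variants}
If the weights are not known to be units, the same proof works provided that \eqref{eq:ballot} is required for all $i\leq n/2$. Moreover, we have only used that $\Omega^*_X$ is a constructible sheaf of graded-commutative algebras with free stalks and a morphism $\Omega^n_X[n]\to\dual_X$. So the results of this section also hold for the sheaves $\mathcal F^p$ used in \cite{IKMZ,Aks,AP24}, which can differ from $\Omega^p_X$ over $\Z$.
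\end{rem}

\section{Global duality without local duality}\label{sec:examples}

We obtain the fans of Theorem \ref{thm:C} by adding several tropical linear spaces that overlap inside a vector space $V$ and then subtracting $V$. Duality for such a fan is governed by the topology of the parts of $V$ that cancel.

\subsection{Fans associated to coverings by wedges}
Let $V=\R^n$. A \emph{wedge} is a cone
\[
K=\{v\in V\mid\ell_1(v)\geq0,\ldots,\ell_s(v)\geq0\}\ ,
\]
where $s\geq1$ and $\ell_1,\ldots,\ell_s$ are part of a basis of $(\Z^n)^*$. A wedge is homeomorphic to a closed half-space, and its complement is star-shaped, hence contractible. Let $\Gamma\subseteq\R^2$ be the tropical line with rays spanned by $(1,0)$, $(0,1)$, and $(-1,-1)$, and define
\[
L_K=\{(v,u)\in V\times\R^s\mid(\ell_i(v),u_i)\in\Gamma\text{ for }i=1,\ldots,s\}\ .
\]
We have $L_K\cap V=K$, and $L_K$ coincides with $V$ near every point of $K^\circ$. Since $L_K\cong\R^{n-s}\times\Gamma^s$, it satisfies Poincar\'e--Verdier duality by \cite[Theorem 6.2 and Lemma 6.6]{GS}.

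Now let $K_1,\ldots,K_r$ be wedges that cover $V$, such that no point is interior to three of them. We regard $L_j=L_{K_j}\subseteq V\times\R^{s_j}$ as a subset of $V\times\R^{s_1}\times\cdots\times\R^{s_r}$, so that $L_i\cap L_j\subseteq V$ for $i\neq j$. The \emph{associated fan} is the support $X$ of the tropical cycle
\[
[X]=[L_1]+\cdots+[L_r]-[V]\ .
\]
At a general point of $V$, the weight is $1$ or $0$ according to whether the point lies in two wedges or in one. Outside $V$ the weight is $1$. So all weights on $X$ are $1$. Put
\[
W=\bigcup_jL_j\qquad\text{and}\qquad O_j=K_j^\circ\setminus\bigcup_{i\neq j}K_i\ .
\]
The sets $O_j$ are disjoint, they are open in both $V$ and $W$, and
\[
X=W\setminus(O_1\cup\cdots\cup O_r)\ .
\]

For a point $y$ of an $n$-dimensional fan $Y$, let $F_p(Y,y)$ be the sum of the $p$-th exterior powers of the tangent lattices of the facets through $y$. Then $\Omega^p_{Y,y}$ is obtained, for $R=\Z$, by dividing the constant integral $p$-forms on the ambient space by those that vanish on $F_p(Y,y)$.

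\begin{lemma}\label{lem:forms}
For $y\in X$ we have $F_p(X,y)=F_p(W,y)$, and this group is saturated in the $p$-th exterior power of the ambient lattice. In particular, $\Omega^p_X=\Omega^p_W|_X$, and $\Omega^p_X$ agrees with the sheaf $\mathcal F^p=\Hom(F_p,R)$.
\end{lemma}

\begin{proof}
The spaces $X$ and $W$ differ only inside $V$. For the equality it thus suffices to show that $\bigwedge^p\Z^n\subseteq F_p(X,y)$ for $y\in X\cap V$. This is clear if $y$ is interior to two wedges. Otherwise $y\in\partial K_j$ for some $j$, say $\ell_1(y)=0$. Extend the $\ell_i$ to a basis, let $e_1,\ldots,e_n$ be the dual basis, and let $f$ be the first basis vector of $\Z^{s_j}$. Then $X$ has facets through $y$ with tangent lattices $\langle f,e_2,\ldots,e_n\rangle$ and $\langle e_1+f,e_2,\ldots,e_n\rangle$. The sum of their $p$-th exterior powers contains $\bigwedge^p\Z^n$.

The group $F_*(L_j,y)$ is the tensor product of the corresponding groups for the factors $\R$ and $\Gamma$, so it is saturated. This settles the case $y\notin V$. For $y\in V$, the quotient $F_p(W,y)/\bigwedge^p\Z^n$ is the direct sum of the groups $F_p(L_j,y)/\bigwedge^p\Z^n$ with $y\in K_j$. They are saturated in the independent direct summands $\bigwedge^p(\Z^n\oplus\Z^{s_j})/\bigwedge^p\Z^n$, so their sum is saturated.
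\end{proof}

\subsection{Duality for the associated fan}
We call a space $O$ \emph{acyclic} if $R\to H^*(O;R)$ is an isomorphism. The empty set is not acyclic.

\begin{prop}\label{prop:wedges}
The associated fan $X$ satisfies Poincar\'e duality if and only if $O_1,\ldots,O_r$ are acyclic.
\end{prop}

\begin{proof}
Let $E^p=\bigwedge^p(\Z^n)^*\otimes R$ be the module of constant $p$-forms on $V$. We claim that the sequence of sheaves on $W$
\begin{equation}\label{eq:glue}
0\to\Omega^p_W\to\Omega^p_V\oplus\bigoplus_j\Omega^p_{L_j}\xrightarrow{\ \rho\ }\bigoplus_j(E^p)_{K_j}\to0
\end{equation}
is exact, where $\rho(\beta,(\alpha_j)_j)=(\alpha_j|_V-\beta)_j$. All stalks are free, so we may check this for $R=\Z$, and it is clear outside $V$. At a point of $V$, the first map is injective because $W=\bigcup L_j$, and $\rho$ is surjective because forms on $V$ pull back to $L_j$. Given $(\beta,(\alpha_j))$ in the kernel of $\rho$, represent $\alpha_j$ by a constant form on $V\times\R^{s_j}$ and pull all forms back along the coordinate projections. Then $\alpha_j-\beta$ vanishes on $V$ and on $L_i$ for $i\neq j$. So $\beta+\sum_j(\alpha_j-\beta)$ restricts to $\beta$ on $V$ and to $\alpha_j$ on $L_j$, which proves the claim.

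Apply $R\Hom(-,\dual_W)$ to \eqref{eq:glue}. The wedges have trivial Borel--Moore homology, so push-forward gives an isomorphism
\[
H^{BM}_{p,q}(V)\oplus\bigoplus_jH^{BM}_{p,q}(L_j)\xrightarrow{\cong}H^{BM}_{p,q}(W)\ .
\]
By duality for $V$ and the $L_j$, we see that $H^{BM}_{p,q}(W)=0$ for $q\neq n$, and that
\[
T=E^{n-p}\oplus\bigoplus_j\Omega^{n-p}_{L_j,0}\to H^{BM}_{p,n}(W)\ ,\quad(\beta,(\alpha_j))\mapsto\sum_j\alpha_j\frown[L_j]-\beta\frown[V]
\]
is an isomorphism.

By Lemma \ref{lem:forms}, the decomposition of $W$ into the closed set $X$ and the open sets $O_j$ gives a long exact sequence
\[
\cdots\to H^{BM}_{p,q}(X)\to H^{BM}_{p,q}(W)\to\bigoplus_jH^{BM}_{p,q}(O_j)\to H^{BM}_{p,q-1}(X)\to\cdots\ .
\]
As $O_j$ is open in $V$, we have $H^{BM}_{p,q}(O_j)\cong H^{n-q}(O_j;E^{n-p})$. The only $L_i$ that meets $O_j$ is $L_j$. So for $q=n$ the middle map is the composite
\[
T\xrightarrow{\ \rho\ }\bigoplus_jE^{n-p}\xrightarrow{\ \kappa\ }\bigoplus_jH^0(O_j;E^{n-p})\ ,
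\]
where $\rho$ is the stalk at $0$ of the surjection in \eqref{eq:glue} in degree $n-p$, and $\kappa$ takes constant sections. We obtain
\[
H^{BM}_{p,q}(X)\cong
\begin{cases}
\ker(\kappa\rho)&\text{if }q=n\ ,\\
\operatorname{coker}\kappa&\text{if }q=n-1\ ,\\
\bigoplus_jH^{n-1-q}(O_j;E^{n-p})&\text{if }q<n-1\ .
\end{cases}
\]
On the other hand, $H^{n-p,n-q}(X)=0$ for $q\neq n$, while
\[
H^{n-p,0}(X)=\Omega^{n-p}_{X,0}=\Omega^{n-p}_{W,0}=\ker\rho\ .
\]
By the definition of $[X]$, the cap product with it is the inclusion $\ker\rho\subseteq\ker(\kappa\rho)$, whose cokernel is $\ker\kappa$. Thus duality holds if and only if $\kappa$ is bijective and the $O_j$ have no higher cohomology. As $E^{n-p}$ is free and nonzero for $0\leq p\leq n$, this means that all $O_j$ are acyclic.
\end{proof}

The proposition also applies locally. Suppose that $v\in V$ is not interior to any $K_j$. The tangent cones $K_{j,v}$ of the wedges through $v$ are again wedges that cover $V$, with no point interior to three of them. Their associated fan is the local cone of $X$ at $v$. By Lemma \ref{lem:local}(b), all $\mC_p$ vanish at $v$ if and only if the sets
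\begin{equation}\label{eq:localO}
O_{j,v}=K_{j,v}^\circ\setminus\bigcup_{i\neq j,\ v\in K_i}K_{i,v}\qquad(v\in K_j)
\end{equation}
are acyclic.

\begin{example}
Cover $\R^3$ by the wedges
\begin{align*}
K_1&=\{y\geq0,\ z\geq0\}\ ,&K_2&=\{x\geq0,\ z\geq0\}\ ,\\
K_3&=\{x\leq0,\ y\leq0,\ z\geq0\}\ ,&K_4&=\{z\leq0\}\ .
\end{align*}
The sets $O_1,O_2,O_3$ are open octants and $O_4$ is an open half-space. So the associated three-dimensional fan $X\subseteq\R^{11}$ satisfies Poincar\'e duality. At $v=(1,0,0)$ we have $K_{1,v}\subseteq K_{2,v}$, so $O_{1,v}$ is empty and the star at $v$ does not satisfy Poincar\'e duality. This already answers Aksnes's question.
\end{example}

\subsection{Sharpness of the criterion}

\begin{thm}\label{thm:examples}
Let $a,b,n\in\N$ with $a+b<n$. There is an $n$-dimensional unimodular tropical fan with all weights equal to $1$, and a cone $\sigma=P\times Q$ of this fan with $\dim P=a$ and $\dim Q=b$, such that for every $R$ the bad cones are exactly the faces of $\sigma$ that contain $P$ or $Q$.
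\end{thm}

\begin{proof}
Let $c=n-a-b\geq1$ and $V=\R^a\times\R^b\times\R^c$. Let $P$, $Q$, and $Z$ be the nonnegative orthants of the three factors.

We begin with the construction. Starting with the standard generators of $Z$, for $i=1,\ldots,c$ in turn we replace the $i$-th generator by the sum of the current generators. This is a sequence of stellar subdivisions of maximal cones of the fan of orthants of $\R^c$. It yields a complete unimodular fan with a maximal cone $Z'$ such that $Z'\setminus\{0\}\subseteq Z^\circ$, and it does not subdivide any proper face of $Z$. (For $c=1$ we have $Z'=Z$.) Let $\Delta$ be the product of the fan of orthants of $\R^{a+b}$ with this fan. Define
\[
K_1=\R^a\times Q\times Z'\qquad\text{and}\qquad K_2=P\times\R^b\times Z\ .
\]
Both are wedges and unions of cones of $\Delta$. Let $K_3,\ldots,K_r$ be the maximal cones of $\Delta$ that are not contained in $K_1\cup K_2$, and let $X$ be the fan associated to $K_1,\ldots,K_r$.

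Each $L_j$ has a unimodular fan structure that restricts to $\Delta$ on $K_j$. Namely, we take the product of the fans $\Gamma$ and the fan of orthants on the linear factor, and for $j=2$ we subdivide the maximal cone $Z$ of $\Gamma^c$ as above. These structures glue to a unimodular fan on $W$. Each $O_j$ is a union of relative interiors of cones, so $X$ is a subfan. It contains the cone $\sigma=P\times Q\times\{0\}$.

We now determine the points $v\in X$ at which some $\mC_p$ is nonzero. If $v\notin V$, then $X$ coincides with some $L_j$ near $v$. If $v\in K_j^\circ$, then $j\in\{1,2\}$ because $v\notin O_j$, and near $v$ we have $[L_j]=[V]$, hence $[X]=[L_{3-j}]$. Duality holds at $v$ in both cases.

So let $v=(x,y,z)\in V$ be interior to no wedge, and consider the sets \eqref{eq:localO}. Unless $j\in\{1,2\}$ and $v\in K_1\cap K_2$, we have $O_{j,v}=K_{j,v}^\circ$, which is acyclic. We may therefore assume that $v\in K_1\cap K_2=P\times Q\times Z'$, and only $j=1,2$ matter. Writing subscripts for tangent cones and using $Z'_z\subseteq Z_z$, we find
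\begin{align*}
O_{1,v}&=(\R^a\setminus P_x)\times Q_y^\circ\times(Z'_z)^\circ\ ,\\
O_{2,v}&=P_x^\circ\times G\ ,\qquad\text{where}\quad G=(\R^b\times Z_z^\circ)\setminus(Q_y\times Z'_z)\ .
\end{align*}
The set $O_{1,v}$ is empty if $x\in P^\circ$ and contractible otherwise.

Suppose that $z\neq0$. Then $z\in Z^\circ$ and $Z_z=\R^c$. As $v\notin K_2^\circ$, we have $x\notin P^\circ$. As $v\notin K_1^\circ$, the cone $Q_y\times Z'_z$ is a wedge, and $G$ is its complement. So $O_{1,v}$ and $O_{2,v}$ are contractible, and duality holds at $v$.

Suppose that $z=0$, that is, $v\in\sigma$. If $y\in Q^\circ$, then $G=\R^b\times(Z^\circ\setminus Z')$. This set is empty for $c=1$ and homotopy equivalent to the sphere $S^{c-2}$ for $c\geq2$, so it is not acyclic. If $y\notin Q^\circ$, then $G$ is the union of the open sets
\[
G_1=(\R^b\setminus Q_y)\times Z^\circ\qquad\text{and}\qquad G_2=\R^b\times(Z^\circ\setminus Z')\ .
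\]
Since $\R^b\setminus Q_y$ is contractible, $G_1$ is contractible and $G_1\cap G_2\to G_2$ is a homotopy equivalence. By the Mayer--Vietoris sequence, $G$ is acyclic.

Altogether, duality fails at $v$ if and only if $v=(x,y,0)\in\sigma$ with $x\in P^\circ$ or $y\in Q^\circ$. These points make up the relative interiors of the faces of $\sigma$ that contain $P$ or $Q$.
\end{proof}

\begin{cor}
For every $n\geq3$ there is an $n$-dimensional unimodular tropical fan with all weights $1$ that satisfies Poincar\'e duality over $\Z$ and over every field, but has a ray whose star satisfies it over none of them. It can be chosen such that all cones of dimension at least $3$ are good. For $n\leq2$, every fan with a fundamental class that satisfies Poincar\'e duality is homologically smooth. These statements hold for the sheaves $\Omega^p$ as well as for the sheaves $\mathcal F^p$.
\end{cor}

\begin{proof}
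For $n\geq3$ take $a=b=1$ in Theorem \ref{thm:examples}, and for $n\leq2$ take $S=\{0\}$ in Corollary \ref{cor:criterion}. The last statement follows from Lemma \ref{lem:forms} and Remark \ref{rem:variants}.
\end{proof}

\end{document}
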